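\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\ce}[1]{\lceil#1\rceil}
\newcommand{\one}{\mathbf{1}}

\title{Equitable colorings of outerplanar graphs with four or more colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every integer $k\ge4$, an outerplanar graph with $n$
vertices has an equitable $k$-coloring if and only if each of its vertices
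belongs to an independent set of size $\fl{n/k}$. The bound on $k$ is best
possible. This confirms a conjecture of Cranston and Mahmoud and completes the
answer to a question of Kierstead, Kostochka and Xiang. The proof works by
reducing two-terminal pieces of a decomposition tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A proper coloring of a graph is \emph{equitable} if the sizes of any two color
classes differ by at most one. Such colorings arise whenever conflicting tasks
must be shared evenly, and they are a standard tool in extremal and
probabilistic combinatorics~\cite{KKX}. The subject grew out of the following
result~\cite{HS}.

\begin{theorem}[Hajnal--Szemer\'edi, 1970]
A graph with maximum degree less than $k$ has an equitable $k$-coloring.
\end{theorem}

Sparse graphs need fewer colors. For maximum degree $\Delta\ge3$,
Kostochka~\cite{Kos} showed that $k\ge\Delta/2+1$ suffices for outerplanar
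graphs, and de Joannis de Verclos and Sereni~\cite{JS} showed that
$k\ge(\Delta+3)/2$ suffices for $K_4$-minor-free graphs. These bounds are
sharp, but the graphs that attain them have very few vertices outside the
neighborhood of some vertex. This suggests a finer parameter.

Let $\alpha_v(G)$ be the largest size of an independent set of $G$ that contains
the vertex~$v$. If $G$ has $n$ vertices and an equitable $k$-coloring, then
\begin{equation}\label{eq:cond}
  \alpha_v(G)\ge\fl{n/k}\qquad\text{for every }v\in V(G).
\end{equation}
For trees there is no other obstruction, as shown by Chen and Lih~\cite{CL}
and by Miyata, Tokunaga and Kaneko (see~\cite{Cha}).

\begin{theorem}[Chen--Lih; Miyata--Tokunaga--Kaneko]\label{thm:trees}
If $k\ge3$, then every tree satisfying~\eqref{eq:cond} has an equitable
$k$-coloring.
\end{theorem}

Kierstead, Kostochka and Xiang~\cite{KKX} asked whether Theorem~\ref{thm:trees}
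extends to outerplanar graphs. The best answer so far is due to Cranston and
Mahmoud~\cite{CM}.

\begin{theorem}[Cranston--Mahmoud, 2025]\label{thm:cm}
If $k\ge6$, then every outerplanar graph satisfying~\eqref{eq:cond} has an
equitable $k$-coloring. For $k=3$ there are infinitely many counter-examples.
\end{theorem}

They conjectured that the two remaining values of $k$ behave like the large
ones, and they showed that the case $k=4$ would imply the case $k=5$. The core
of their proof, which builds on an idea of Pemmaraju, is to split the graph into
two forests and to apply Theorem~\ref{thm:trees} to each of them. This takes
six colors, so a different approach is needed for the conjecture. We prove it in
full.

\begin{theorem}\label{thm:main}
Let $k\ge4$ and let $G$ be an outerplanar graph with $n$ vertices. Then $G$ has
an equitable $k$-coloring if and only if $\alpha_v(G)\ge\fl{n/k}$ for every
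vertex~$v$.
\end{theorem}

Outerplanar graphs are $3$-colorable, so $\alpha_v(G)\ge1+(n-1-d(v))/3$. This
yields the next statement.

\begin{corollary}
If $k\ge4$, then every outerplanar graph with $n$ vertices and maximum degree at
most $(k-3)n/k+2$ has an equitable $k$-coloring. In particular, four colors
suffice if the maximum degree is at most $n/4+2$.
\end{corollary}

Our proof uses neither Theorem~\ref{thm:trees} nor Theorem~\ref{thm:cm}. Its
starting point is the method of de Joannis de Verclos and Sereni~\cite{JS}. They
locate a small two-terminal subgraph in a decomposition tree, delete or contract
it, and then color it with a prescribed multiset of colors. The difficult
subgraphs are those dominated by a pole, which they control through the maximum
degree. We have no bound on the degrees, and a reduction may
destroy~\eqref{eq:cond}. We therefore first treat graphs in which
\eqref{eq:cond} is tight at some vertex, by a sweep along the neighborhood of
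that vertex (Section~\ref{sec:tight}). A minimal counter-example then has one
unit of slack at every vertex, which is enough for the reductions to go through
(Section~\ref{sec:red}).

Condition~\eqref{eq:cond} is not sufficient for $K_4$-minor-free graphs: for
$k=4$ and $m\ge2$, take $K_{1,1,3m-1}$ with $m-1$ isolated vertices. Cranston
and Mahmoud~\cite{CM} proved that a planar graph is equitably $k$-colorable for
$k\ge40$ as soon as its two vertices of largest degree are covered by disjoint
independent sets of sizes $\fl{n/k}$ and $\fl{(n+1)/k}$. They conjectured that
$40$ can be replaced by~$5$. We point out that this fails for $k=5$. Start with a
triangle $w_0w_1w_2$, and join a path on $18$ vertices to $w_0$ and $w_1$. Then
join $17$ new vertices to $w_0$ and $w_2$, and $17$ others to $w_1$ and $w_2$.
This planar graph has $55$ vertices. The vertices of largest degree are $w_0$
and $w_1$, and they lie in disjoint independent sets of size $11$. However,
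$\alpha_{w_2}=10$. A condition on all pairs of vertices avoids both examples.

\begin{question}
Let $k\ge4$ and let $G$ be a $K_4$-minor-free graph with $n$ vertices. Suppose
that any two vertices are covered by two disjoint independent sets of sizes
$\fl{n/k}$ and $\fl{(n+1)/k}$. Does $G$ have an equitable $k$-coloring?
\end{question}

\section{The structure of outerplanar graphs}\label{sec:struct}

All colorings are proper. We write $\alpha(X)$ for the independence number of
the subgraph induced by~$X$, and $N[v]$ for $N(v)\cup\{v\}$. Adding an edge to a
graph decreases each $\alpha_v$ by at most one. Deleting two cliques that avoid
$v$ decreases $\alpha_v$ by at most two.

A graph is \emph{chordal} if it has no induced cycle of length at least four. A
vertex is \emph{simplicial} if its neighbors form a clique. We use two classical
facts~\cite{Dir}. In a chordal graph, every minimal separator is a clique, and
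there is a simplicial vertex outside any given clique that is not the whole
vertex set. In particular, $K_4$-free chordal graphs are $3$-colorable.

We draw an outerplanar graph with its vertices on a circle and its edges as
non-crossing chords. A maximal outerplanar graph with at least three vertices is
a triangulated polygon. It is chordal and Hamiltonian, and each of its
neighborhoods induces a path. Completing a graph to a maximal one may decrease
$\alpha_v$, but the last property and chordality can be had at no cost for one
given vertex.

\begin{lemma}\label{lem:complete}
Let $v$ be a vertex of an outerplanar graph $G$. Then $G$ is a spanning subgraph
of a chordal outerplanar graph $G^+$ such that $\alpha_v(G^+)=\alpha_v(G)$ and
$N_{G^+}(v)$ induces a path.
\end{lemma}
\begin{proof}
Let $I$ be a largest independent set containing $v$. Add chords as long as no
crossing is created and $I$ stays independent, and let $G^+$ be the result.
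Suppose that $x_1x_2x_3x_4\dotsc$ is an induced cycle of $G^+$ of length at least
four. It bounds a convex polygon whose interior meets no edge. One of $x_1$ and
$x_2$ is not in $I$, so $x_1x_3$ or $x_2x_4$ could have been added. Hence $G^+$
is chordal.

List the neighbors of $v$ in their order around the circle, starting from~$v$.
None of them is in $I$, and a chord between two consecutive ones crosses no
edge, so it is present. A chord between two non-consecutive ones would cross an
edge at~$v$.
\end{proof}

Let $ab$ be an edge of a triangulated polygon. The two sets of vertices lying
strictly on either side of $ab$ are the \emph{pieces} with \emph{poles} $a$ and
$b$. They are \emph{opposite} to each other, and one of them may be empty. A
non-empty piece has a unique vertex $w$ adjacent to both poles, its \emph{apex}.
It consists of $w$ and two \emph{subpieces}, with poles $a,w$ and $w,b$.
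Iterating gives a series-parallel decomposition tree, whose pieces correspond to
the sets of inner vertices in~\cite{JS}.

A piece is a \emph{fan around} its pole $a$ if all its vertices are adjacent
to~$a$. It then induces a path $x_1\dotsc x_\ell$, where $x_1$ is the only vertex
adjacent to the other pole. A piece with at most one vertex is a fan around both
poles. A \emph{kite} is a piece with apex $w$ such that one subpiece is empty and
the other is a fan around $w$ with at least three vertices. This fan is the
\emph{tail} of the kite. We also regard a fan as its own tail. A kite is not a
fan, but every piece properly contained in a kite is one. A fan or a kite whose
tail has $\ell$ vertices has independence number $\ce{\ell/2}$, attained by the
tail vertices of odd index.

The \emph{profile} of a colored set is the vector that counts its vertices of
each color. We write $\abs{D}$ for the sum of the entries of a vector $D$, and
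$e_i$ for the unit vector of the color~$i$. A vector $D$ of non-negative integers
is \emph{$j$-admissible} if
\[
  2D_j\le\abs{D}\qquad\text{and}\qquad 2D_i\le\abs{D}+1\ \text{ for every color }i.
\]
If the first vertex of a colored path does not have color $j$, then the profile
of the path is $j$-admissible. The converse allows us to recolor tails.

\begin{lemma}\label{lem:path}
If $D\ne0$ is $j$-admissible, then $D-e_i$ is $i$-admissible for some $i\ne j$.
Consequently, a path on $\abs{D}$ vertices has a coloring with profile $D$ whose
first vertex does not have color~$j$.
\end{lemma}
\begin{proof}
Choose $i\ne j$ with $D_i$ largest. Then $D_i\ge1$ and $2(D_i-1)\le\abs{D}-1$.
Moreover $2D_j\le\abs{D}$, and $2D_h\le D_h+D_i\le\abs{D}$ for every other
color~$h$. The second statement follows by induction.
\end{proof}

We close this section with two lemmas on chordal graphs. The first one reduces
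Theorem~\ref{thm:main} to four colors. It is in the spirit of the work of
Aharoni, Berger and Ziv~\cite{ABZ} on independent transversals in chordal graphs,
and it may well be known.

\begin{lemma}\label{lem:more}
Let $G$ be a chordal graph with $n$ vertices, and let $j\le k$. If $G$ has a
coloring with classes $V_1,\dotsc,V_j$ such that $\abs{V_i}\ge\fl{(n+i-1)/k}$ for
every~$i$, then $G$ has an equitable $k$-coloring.
\end{lemma}
\begin{proof}
Set $t_i=\fl{(n+i-1)/k}$, so $t_1+\dotsb+t_k=n$. If $j=k$, then the coloring is
equitable. Otherwise, choose integers $d_i$ with $0\le d_i\le\abs{V_i}-t_i$ and
$d_1+\dotsb+d_j=t_{j+1}$. If $d_i>0$, then $\abs{V_i}\ge t_i+1\ge t_{j+1}$.

We select an independent set with exactly $d_i$ vertices in each $V_i$. At each
step, discard the classes whose demand $d_i$ is already met, select a simplicial
vertex $x$ of what remains, and delete $N[x]$. A step deletes at most one vertex
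from each class, so no class with unmet demand runs out before all $t_{j+1}$
steps are made. Making the selected set a new class gives a coloring that
satisfies the hypothesis for $j+1$, and we conclude by induction.
\end{proof}

When the vertices of a graph are linearly ordered, the \emph{parents} of a vertex
are its earlier neighbors and its \emph{children} are its later neighbors.

\begin{lemma}\label{lem:pairs}
Let $G$ be a graph ordered so that the parents of each vertex form a clique of
size at most two, and let $M\subseteq V(G)$. There are a maximum independent set
$I$ of $G[M]$ and at least $\abs{M}-2\abs{I}$ disjoint pairs $(x,y)$ of vertices
of $M\setminus I$ such that, in each pair, $x$ is the only parent of $y$ in $G$
that is not in~$I$.
\end{lemma}
\begin{proof}
We use induction on $\abs{M}$, the case $M=\emptyset$ being trivial. In each case
below we apply induction to a set $M'$, call $I'$ the independent set obtained,
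and keep all the pairs obtained. Recall that
$\alpha(M)=\alpha(M\setminus N[z])+1$ if $z$ is simplicial in $G[M]$.

If some $z\in M$ has at most one neighbor in $M$, take $M'=M\setminus N[z]$ and
$I=I'\cup\{z\}$. Otherwise, let $y$ be the last vertex of $M$ that has a child
in~$M$. A child $z\in M$ of $y$ has no child in $M$, so it has two parents in
$M$. The parent other than $y$ precedes $y$, by the choice of $y$, and hence is a
parent of~$y$. One of the following cases occurs.
\begin{itemize}
\item The vertex $y$ has exactly one child $z$ in $M$, with parents $x$ and $y$.
Take $M'=M\setminus\{x,y,z\}$. If $y$ has a parent in $I'$, set $I=I'\cup\{z\}$
and add the pair $(x,y)$. Otherwise set $I=I'\cup\{y\}$ and add the pair $(x,z)$.

\item Two children $z,z'\in M$ of $y$ have the same parents $x$ and $y$. Take
$M'=M\setminus\{x,y,z,z'\}$ and $I=I'\cup\{z,z'\}$.

\item The vertex $y$ has exactly two children $z,z'$ in $M$, whose other parents
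$x,x'$ are distinct. Take $M'=M\setminus\{z,z'\}$. With
$M''=M'\setminus\{x,x',y\}$, we have $\alpha(M)=\alpha(M'')+2$ and
$\alpha(M')=\alpha(M'')+1$. The set $I'$ contains exactly one of $x$, $x'$
and~$y$. If it contains $x$, add $z'$ to it, and if it contains $x'$, add $z$. If
it contains $y$, replace $y$ by $z$ and $z'$. The pairs remain valid because $y$
has no child in~$M'$.\qedhere
\end{itemize}
\end{proof}

\section{Tight vertices}\label{sec:tight}

A \emph{loaded path} is a graph made of an induced path $u_1\dotsc u_d$, the
\emph{spine}, and of disjoint, possibly empty, ordered sets $X_1,\dotsc,X_{d-1}$
with the following properties.
\begin{itemize}
\item All neighbors of a vertex of $X_j$ lie in $X_j\cup\{u_j,u_{j+1}\}$.
\item Each vertex of $X_j$ has at most two parents, where the spine is deemed to
precede~$X_j$.
\item Each $X_j$ is partitioned into \emph{units}. A unit is either a single
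vertex or a pair $(x,y)$ in which $x$ is the only parent of~$y$.
\end{itemize}

\begin{lemma}\label{lem:loaded}
A loaded path $H$ with $t$ units and at least $3t+3$ vertices has an equitable
$3$-coloring.
\end{lemma}
\begin{proof}
We use induction on $t$. If $t=0$, color the spine cyclically. Assume that
$t\ge1$. We may suppose that the second vertex of each pair immediately follows
the first one. Let $i$ be the least index with $X_i\ne\emptyset$, and for $j>i$
set
\[
  S_j=\{u_i,\dotsc,u_j\}\cup X_i\cup\dotsb\cup X_{j-1}.
\]
We color $u_i,u_{i+1},X_i,u_{i+2},X_{i+1},\dotsc$ in this order, so a color is
always available.

Write $\one=(1,1,1)$. The \emph{deficit} of a partial coloring that covers $\tau$
units is $\tau\one$ minus its profile. Giving color $a$ to a spine vertex changes
the deficit by $-e_a$. Giving color $a$ to a single changes it by $\one-e_a$.
Coloring a pair changes it by $e_a$, where $a$ is the color missing from the
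pair. Once the first vertex of a pair is colored, either of the two other colors
can be made the missing one.

We first observe the following.
\begin{itemize}
\item[$(*)$] If the deficit $D$ is $a$-admissible, then the next unit can be
colored so that the deficit stays $a$-admissible.
\end{itemize}
Indeed, a single raises $\abs{D}$ by two and each entry by at most one. For a
pair, any missing color other than $a$ works if $\abs{D}$ is even. If $\abs{D}$
is odd, then any missing color $b$ with $2D_b<\abs{D}$ works, and at most one
color violates this inequality.

Call an index $j>i$ \emph{open} if $S_j$ has a coloring $c$ whose deficit is
$c(u_j)$-admissible. Call it \emph{closed} if $S_j$ has a coloring $c$ whose
deficit is $-e_{c(u_j)}$.

\textbf{The index $i+1$ is open or closed.} Give colors $1$ and $2$ to $u_i$ and
$u_{i+1}$, and give color $3$ to the first vertex $x$ of $X_i$. If $x$ is a
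single, then the deficit is $0$ and $(*)$ shows that $i+1$ is open. Suppose that
$x$ is in a pair $(x,y)$. Either choice of $c(y)\in\{1,2\}$ makes the deficit
equal to $-e_{c(y)}$. If $X_i=\{x,y\}$, then choosing $c(y)=2$ shows that $i+1$
is closed.

Otherwise, let $x'$ be the first vertex of the second unit. We can give $y$ and
$x'$ distinct colors, one of which is~$2$. If they are adjacent, set $c(y)=2$ and
then color $x'$. If they are not, color $x'$ first and then choose $c(y)$. Now if
the second unit is a pair, let it miss $c(y)$, so the deficit becomes~$0$. If it
is a single, then the deficit becomes $e_a$ for some $a\ne2$. In both cases the
deficit is $2$-admissible, and $i+1$ is open by~$(*)$.

\textbf{If $j<d$ is open, then $j+1$ is open or closed.} Let $D$ be the deficit,
and say that $c(u_j)=1$. If $D\ne0$, then by Lemma~\ref{lem:path} we can color
$u_{j+1}$ so that the deficit is $c(u_{j+1})$-admissible, and $(*)$ applies. If
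$D=0$, give color $2$ to $u_{j+1}$. If $X_j$ is empty, then $j+1$ is closed.
Otherwise, give color $3$ to the first vertex of $X_j$ and, if it is in a pair,
color $1$ to its partner. The deficit is now $e_1$ or $0$, and $(*)$ applies
again.

It follows that some index is closed or that $d$ is open. Suppose that $j$ is
closed. Then $S_j$ has a coloring $c$ in which each color appears exactly $\tau$
times on $S_j\setminus\{u_j\}$, where $\tau\ge1$ is the number of units in~$S_j$.
Delete $S_j\setminus\{u_j\}$ from $H$, and add the edge $u_{i-1}u_j$ if $i>1$. By
induction, the resulting loaded path has an equitable $3$-coloring. Permute the
colors of $c$ so that the two colorings agree on $u_j$. If $i>1$, we must also
ensure that $u_i$ and $u_{i-1}$ get distinct colors. This is automatic if
$c(u_i)=c(u_j)$, and otherwise one of the two possible permutations achieves it.
As $X_{i-1}$ is empty, we obtain an equitable $3$-coloring of~$H$.

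Suppose finally that $d$ is open, with deficit $D$. The uncolored vertices form
the path $u_{i-1}\dotsc u_1$. Since $\abs{D}=3t-\abs{S_d}$, this path has at
least $\abs{D}+3$ vertices. The vector $D+\one$ is admissible for every color, so
by Lemma~\ref{lem:path} we can color the first $\abs{D}+3$ of them with profile
$D+\one$, avoiding $c(u_i)$ on $u_{i-1}$. Each color is now used $t+1$ times, and
we color the rest of the path cyclically.
\end{proof}

The next statement assumes nothing about $\alpha_x(G)$ for $x\ne v$. We shall
also need it once for a graph that may not be outerplanar.

\begin{proposition}\label{prop:tight}
Let $G$ be a $K_4$-free chordal graph with $n$ vertices, and let $v$ be a vertex
whose neighborhood induces a path. If $n\ge4\alpha_v(G)$, then $G$ has a
$4$-coloring in which the class of $v$ has size $\alpha_v(G)$ and the sizes of
the three other classes differ by at most one.
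\end{proposition}
\begin{proof}
Write $\alpha_v=\alpha_v(G)$. Let $u_1\dotsc u_d$ be the path induced by $N(v)$,
and let $M=V(G)\setminus N[v]$. Since $\abs{M}\le3\alpha(M)=3(\alpha_v-1)$, we
have $d\ge3$.

Let $K$ be a component of $G[M]$. Its neighborhood $N(K)$ is a minimal set
separating $K$ from~$v$. It is thus a clique, so it is contained in
$\{u_j,u_{j+1}\}$ for some $j$, and we assign $K$ to one such~$j$. Repeatedly
removing from $G[K\cup N(K)]$ a simplicial vertex that lies in $K$, and reversing
the order of removal, gives an order on $K$. Now order $V(G)$ by listing
$v,u_1,\dotsc,u_d$ and then the components. The parents of each vertex form a
clique, of size at most two as $G$ is $K_4$-free.

Apply Lemma~\ref{lem:pairs} to $M$, obtaining a set $I$ of size $\alpha_v-1$ and
some pairs. Then $H=G-(I\cup\{v\})$ is a loaded path with spine $N(v)$, whose
units are these pairs and the remaining vertices of $M\setminus I$. The number
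$t$ of units is at most $\abs{M}-\abs{I}-(\abs{M}-2\abs{I})=\alpha_v-1$, and $H$
has $n-\alpha_v\ge3\alpha_v\ge3t+3$ vertices. Color $H$ by
Lemma~\ref{lem:loaded}, and give the fourth color to $I\cup\{v\}$.
\end{proof}

\section{Reductions}\label{sec:red}

Call an outerplanar graph \emph{eligible} if, for some integer $m$, it has $4m$
vertices and $\alpha_v\ge m$ for every vertex~$v$. Most of this section is
devoted to the following case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:four}
Every eligible graph has an equitable $4$-coloring.
\end{proposition}

Suppose not, and let $4m$ be the least order of a counter-example. Clearly
$m\ge2$. By Lemma~\ref{lem:complete} and Proposition~\ref{prop:tight}, every
counter-example $G$ of this order satisfies
\begin{equation}\label{eq:slack}
  \alpha_v(G)\ge m+1\qquad\text{for every }v\in V(G).
\end{equation}
Hence adding an edge to it, while keeping it outerplanar, gives another
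counter-example. So some counter-example of order $4m$ is maximal outerplanar.
Among these, we fix a graph $G$ with the fewest vertices of degree two.

By~\eqref{eq:slack}, no vertex of $G$ is adjacent to all the others. Also
by~\eqref{eq:slack}, deleting from $G$ four vertices that are covered by two
cliques leaves an eligible graph, which has an equitable $4$-coloring.

\begin{lemma}\label{lem:twofans}
Let $a$ and $a'$ be adjacent vertices of $G$. There are no disjoint fans $P$
around $a$ and $P'$ around $a'$, each with at least two vertices, such that
neither contains a pole of the other.
\end{lemma}
\begin{proof}
Otherwise, delete the last two vertices of each fan and color the rest equitably,
say with $a$ colored $1$ and $a'$ colored $2$. Give the colors $2$ and $3$ to the
deleted vertices of $P$, and the colors $1$ and $4$ to those of $P'$. In each
fan, one of the two possible orders is proper. This is an equitable $4$-coloring
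of~$G$.
\end{proof}

\begin{lemma}\label{lem:kite}
Every piece of $G$ that is not a fan contains a kite.
\end{lemma}
\begin{proof}
Let $P$ be minimal among the pieces that are not fans. We show that $P$ is a
kite. Let $a$ and $b$ be its poles and $w$ its apex. Its subpieces $P_a$, with
poles $a,w$, and $P_b$, with poles $w,b$, are fans.

\textbf{Both subpieces are fans around $w$.} Otherwise we may assume that
$P_a=x_1\dotsc x_\ell$ is a fan around $a$ with $\ell\ge2$. Then $P_b$ is not
empty, since $P$ is not a fan. By Lemma~\ref{lem:twofans}, it consists of a
single vertex~$y$. Let $G'$ be obtained from $G$ by deleting $w$, $y$,
$x_{\ell-1}$ and $x_\ell$ and, if $\ell\ge3$, adding the edge $bx_1$. An
independent set of $G$ contains at most two of the deleted vertices, and at most
one if it contains both $b$ and $x_1$. So $G'$ is eligible by~\eqref{eq:slack},
and it has an equitable $4$-coloring~$c$.

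The profile of $x_1\dotsc x_{\ell-2}$ is $c(b)$-admissible and avoids $c(a)$. It
stays $c(b)$-admissible when each of the three colors other than $c(a)$ is added
once. Color the path $wx_1\dotsc x_\ell$ with this new profile by
Lemma~\ref{lem:path}, and give the color $c(a)$ to~$y$. This is an equitable
$4$-coloring of $G$, a contradiction.

\textbf{One of the subpieces is empty.} Suppose that $P_a=x_1\dotsc x_p$ and
$P_b=y_1\dotsc y_q$ with $p,q\ge1$. By symmetry, we may assume that $q$ is even
or that $p$ and $q$ are both odd. Let $G'$ be obtained from $G$ by replacing the
edge $by_1$ with $x_py_1$. It is maximal outerplanar, and it is eligible
by~\eqref{eq:slack}. The piece opposite to $P$ is not empty, since $w$ has a
non-neighbor, so $b$ still has degree at least three. Thus $G'$ has fewer
vertices of degree two than $G$, and it has an equitable $4$-coloring~$c$.

The profile of a path of even order is admissible for every color. So if $q$ is
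even, Lemma~\ref{lem:path} lets us rearrange the colors on $P_b$ so that $y_1$
avoids $c(b)$. If $p$ and $q$ are odd, the distinct colors of $x_p$ and $y_1$ can
be named $i$ and $j$ so that $i\ne c(a)$ and $j\ne c(b)$. Adding $e_i$ to the
profile of $x_1\dotsc x_{p-1}$ gives a $c(a)$-admissible vector. Adding $e_j$ to
the profile of $y_2\dotsc y_q$ gives a $c(b)$-admissible vector. We recolor $P_a$
and $P_b$ with these profiles. In both cases we obtain an equitable $4$-coloring
of $G$, a contradiction.

\textbf{The other subpiece has at least three vertices.} Say that $P_b$ is empty.
If $\abs{P_a}\le1$, then $P$ is a fan around $a$. Suppose that $P_a=x_1x_2$, so
$P$ induces a triangle. Let $y$ be a vertex of degree two in the triangulated
polygon $G-P$. Color $G-P-y$ equitably, and then color $y$ properly. The three
colors not used on $y$ can be given to $w$, $x_1$ and $x_2$ in this order,
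because these vertices have two, one and no neighbors outside $P$, respectively.
This is again a contradiction.
\end{proof}

The piece opposite to a kite is not empty, since it consists of the non-neighbors
of the apex of the kite. We call its apex the \emph{mate} of the kite. The next
reduction tries to give a kite's apex the color of its mate.

\begin{lemma}\label{lem:fold}
Let $P$ be a kite of $G$ with apex $w$ and mate $z$. Every independent set that
contains $w$ and $z$ has at most $m-1$ vertices.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the poles of $P$, where $a$ is adjacent to the first vertex of
the tail. Let $f$ be the number of vertices of the tail, and set $\ell=f-3$. Let
$G'$ be obtained from $G-P$ by adding a path $y_1\dotsc y_\ell$ and joining all
its vertices to~$z$. This graph is outerplanar and has $4(m-1)$ vertices.

Suppose that $G'$ has an equitable $4$-coloring $c$. Take the profile of
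$\{y_1,\dotsc,y_\ell\}$ and add once each color other than $c(z)$. Every entry is
then at most $\ce{\ell/2}+1=\fl{f/2}$. So we can color the tail with this profile
by Lemma~\ref{lem:path}, and give the color $c(z)$ to~$w$. This colors $G$
equitably, which is impossible. Therefore $G'$ is not eligible: it has a vertex
$v$ with $\alpha_v(G')\le m-2$.

Assume now that the lemma fails. Removing $w$ from an independent set of size $m$
that contains $w$ and $z$ shows that $v\ne z$. Each $y_i$ has degree at most
three, so $\alpha_{y_i}(G')\ge1+(4m-8)/3\ge m-1$. Hence
$v\in V(G)\setminus(P\cup\{z\})$.

By~\eqref{eq:slack}, $G$ has an independent set $S$ of size $m+1$ that
contains~$v$. Set $S'=S\setminus P$, so $\abs{S'}\ge m+1-\ce{f/2}$. Let $Y$ be
the set of all $y_i$ with $i$ odd. Each of the following would give an
independent set of $G'$ that contains $v$ and has at least $m-1$ vertices:
\begin{itemize}
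\item if $f=3$, the set $S'$;
\item if $z\notin S$, the set $S'\cup Y$;
\item if $f$ is even, the set $(S'\setminus\{z\})\cup Y$.
\end{itemize}
Thus $z\in S$, and $\ell$ is even and positive. In particular $a,b\notin S$.

Let $G^*$ be obtained from $G'$ by deleting the edge $y_1y_2$ and adding the
edges $ay_1$ and $ay_2$. The set
$(S'\setminus\{z\})\cup\{y_1\}\cup\{y_2,y_4,\dotsc,y_\ell\}$ is independent in
$G^*$, contains $v$, and has at least $m-(f+1)/2+(f-1)/2=m-1$ vertices. As only
one edge was deleted, $\alpha_v(G^*)\le\alpha_v(G')+1$. Hence
$\alpha_v(G^*)=m-1$.

The graph $G^*$ is built from $G-P$ by repeatedly joining a new vertex to both
ends of an edge, so it is chordal and $K_4$-free. Since $v\notin\{a,b,z\}$, the
neighborhood of $v$ is the same path in $G^*$ as in~$G$. By
Proposition~\ref{prop:tight}, $G^*$ has an equitable $4$-coloring~$c$. On
$\{y_1,\dotsc,y_\ell\}$, the color $c(z)$ does not appear, the color $c(a)$
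appears at most $\ell/2-1$ times, and every color appears at most
$\ell/2+1=(f-1)/2$ times. Adding once each color other than $c(z)$ thus gives a
$c(a)$-admissible vector of sum~$f$. As in the second paragraph, we obtain an
equitable $4$-coloring of $G$, a contradiction.
\end{proof}

Let $z$ be a vertex of $G$, and let $u_1\dotsc u_d$ be the path induced by
$N(z)$. For each $j<d$, the piece with poles $u_j$ and $u_{j+1}$ that does not
contain $z$ is said to \emph{hang} at~$z$. These pieces partition
$V(G)\setminus N[z]$.

\begin{lemma}\label{lem:shape}
There is a vertex $z$ such that every piece hanging at $z$ is a fan or a kite,
and at least two of these pieces are kites.
\end{lemma}
\begin{proof}
Fix a $3$-coloring of $G$. The apex and the mate of a kite have the same color,
and by Lemma~\ref{lem:fold} their class has at most $m-1$ vertices. As $G$ is
Hamiltonian, every class has at most $2m$ vertices, so only one class can be that
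small. Hence the apexes and mates of all kites lie in the same class~$C$. Let $A$
and $B$ be the other two classes.

The non-empty piece defined by a side of the polygon is not a fan, since no
vertex is adjacent to all the others. So by Lemma~\ref{lem:kite}, $G$ has a kite
$P$. Let $w$ be its apex and $z$ its mate, so $P$ hangs at~$z$.

We claim that every kite $K$ whose apex $w'$ is not $z$ hangs at~$z$. Since
$w',z\in C$, the vertex $w'$ lies in a piece $P'$ hanging at~$z$. The kite $K$
and its poles lie in $N[w']$, which does not contain~$z$. So $K$ contains no
neighbor of $z$ and, being connected, is contained in~$P'$. Suppose that
$K\ne P'$. Then $P'\ne P$, and some pole of $K$ lies in $P'$. The mate $z'$ of
$K$ is adjacent to this pole. It is not a pole of $P'$, because the poles of $P'$
are in $A\cup B$, and therefore $z'\in P'$. Let $P''$ be the piece opposite to
$P'$, which contains $w$ and~$z$. The four sets
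\[
\begin{array}{ll}
 (C\cap P'')\cup(A\cap P'),\qquad & (C\cap P'')\cup(B\cap P'),\\[2pt]
 (C\cap P')\cup(A\cap P''),\qquad & (C\cap P')\cup(B\cap P'')
\end{array}
\]
are independent, and each of them contains $\{w,z\}$ or $\{w',z'\}$. Their sizes
sum to $2\abs{C}+\abs{A}+\abs{B}-2\ge4m$. This contradicts Lemma~\ref{lem:fold}
and proves the claim.

By the claim and Lemma~\ref{lem:kite}, every piece hanging at $z$ is a fan or a
kite. Let $\overline{P}=V(G)\setminus N[w]$ be the piece opposite to $P$. If it
were a fan, then some maximum independent set of it would contain its apex $z$,
and Lemma~\ref{lem:fold} would give $\alpha_w(G)\le m-1$. So $\overline{P}$
contains a kite~$K$. If the apex of $K$ is not $z$, then $K$ is a second kite
hanging at $z$, as required.

If the apex of $K$ is $z$, then the poles of $P$ are neighbors of $z$ outside
$K$. They are thus the poles of $K$, so $K=\overline{P}$. The tails of $P$ and
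$K$ then have $f$ and $f'$ vertices with $f+f'=4m-4$. It follows that
$\alpha_z(G)+\alpha_w(G)=2+\ce{f/2}+\ce{f'/2}\le2m+1$,
contradicting~\eqref{eq:slack}.
\end{proof}

It remains to color a graph of this shape. We give distinct colors to the apexes
of two kites, and use their tails to correct an equitable $3$-coloring of a
loaded path.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $z$ be given by Lemma~\ref{lem:shape}. From now on, all pieces and tails
considered are those hanging at~$z$. Together with $z$, the tail vertices of odd
index form an independent set of size $\alpha_z(G)$. Write
$\alpha_z(G)=m+\varepsilon$, so $\varepsilon\ge1$.

Let $P_1$ be a kite with a shortest tail. Let $w_1$ be its apex and $f$ the
number of vertices of its tail. Set $g=\fl{f/2}$, $h=\ce{f/2}$ and $s=h-1$.
Replace the $h$ vertices of $P_1$ in the independent set above by $w_1$.
Lemma~\ref{lem:fold} then gives $m+\varepsilon-h+1\le m-1$. Thus
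\begin{equation}\label{eq:num}
  1\le\varepsilon\le s-1,\qquad s\le g\le s+1,\qquad 2s<f.
\end{equation}

The path $N(z)$ has at least two edges, so it contains a subpath $uu'u''$ such
that $u$ and $u'$ are the poles of $P_1$. Let $P'$ be the piece with poles $u'$
and $u''$. If $P'$ is a kite, set $P_2=P'$. Otherwise, let $P_2$ be any kite
other than $P_1$. In the latter case $P'$ is a fan around $u''$. Indeed,
Lemma~\ref{lem:twofans}, applied with the tail of $P_1$, excludes a fan around
$u'$ with two or more vertices. Let $w_2$ be the apex of $P_2$.

Let $R_1$ be the tail of $P_1$, and let $R_2$ consist of the last $2s$ vertices
of the tail of $P_2$. By~\eqref{eq:num} and the choice of $P_1$, the set $R_2$ is
not the whole tail. Let $I$ consist of $z$ and all tail vertices of odd index
outside $R_1\cup R_2$, so
\[
  \abs{I}=m+\varepsilon-h-s.
\]
We define a graph $H$ from $G-(I\cup R_1\cup R_2)$ as follows.
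\begin{itemize}
\item If $P_2=P'$, delete $u'$, $w_1$ and $w_2$, add the edge $uu''$, and join the
remaining vertices of $P_2$ to~$u$.
\item If $P_2\ne P'$, delete $u'$ and $w_1$, and identify $u$ with~$u''$.
\end{itemize}
Either operation removes three vertices, so
\[
  \abs{V(H)}=4m-\abs{I}-f-2s-3=3(m-1)-(g+s+\varepsilon).
\]

The graph $H$ is a loaded path whose spine is what remains of $N(z)$. Each piece
is assigned to the edge joining its poles, with its apex first if it is a kite.
The exception is what remains of $P'$, which consists of vertices of degree one
attached to~$u$; we append them to the set $X_j$ of a spine edge at~$u$. Such an
edge exists: it is $uu''$ in the first case, and in the second case the spine
still contains the poles of~$P_2$.

We take all vertices outside the spine as singles, with one exception. If a kite
keeps its apex in $H$ and has an even number of tail vertices outside $R_2$, then
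we pair its apex with the second vertex of its tail. Each piece now has at most
as many units as it has vertices in $I$, so $H$ has $t\le\abs{I}-1$ units.
By~\eqref{eq:num},
\[
  \abs{V(H)}-3\abs{I}=3h+2s-g-4\varepsilon-3\ge3 .
\]
Hence Lemma~\ref{lem:loaded} gives an equitable coloring $c$ of $H$ with the
colors $1$, $2$ and~$3$. Give color $4$ to $I$.

We next restore the three removed vertices, using each of the colors $1$, $2$ and
$3$ once and ensuring that $c(w_1)\ne c(w_2)$. If $P_2=P'$, set $c(w_1)=c(u'')$
and $c(w_2)=c(u)$, and give the third color to~$u'$. If $P_2\ne P'$, then $u$ and
$u''$ keep their common color. We give the two other colors to $u'$ and $w_1$ so
that $c(w_1)\ne c(w_2)$. The first vertex of every tail other than $R_1$ is in
$I$, so in both cases we have a coloring of $G-(R_1\cup R_2)$. Rename the colors
so that $c(w_1)=1$ and $c(w_2)=2$.

For $i\in\{1,2,3\}$, say that color $i$ is used $m-r_i$ times so far. The numbers
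$r_1$, $r_2$ and $r_3$ differ by at most one. Their sum is $g+s+\varepsilon$,
which is at most $3s$ by~\eqref{eq:num}. Therefore $0\le r_i\le s\le g$ for
each~$i$. We assign the following profiles to $R_1$ and~$R_2$.
\[
\begin{array}{c|cccc}
 \text{color} & 1 & 2 & 3 & 4\\ \hline
 R_1 & 0 & r_2 & g-r_2 & h\\
 R_2 & r_1 & 0 & s+\varepsilon-r_1 & s-\varepsilon
\end{array}
\]
All entries are non-negative, and the rows sum to $f$ and $2s$. The columns sum
to $r_1$, $r_2$, $r_3$ and $m-\abs{I}$. In particular, all entries of the second
row are at most~$s$.

The first row is $j$-admissible for every $j\in\{1,2,3\}$ and avoids $c(w_1)$.
The poles do not have color $4$, so Lemma~\ref{lem:path} colors $R_1$ with this
profile. Now let $\ell$ be the number of vertices of the tail of $P_2$ outside
$R_2$. Exactly $\ce{\ell/2}$ of them have color $4$, and none has color~$2$.
Adding the second row to their profile gives a vector of sum $\ell+2s$ that
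avoids $c(w_2)$. Its entry for color $4$ is at most $\ce{\ell/2}+s$, and its
other entries are at most $\fl{\ell/2}+s$. So Lemma~\ref{lem:path} lets us
recolor the whole tail of $P_2$ with this profile. Every color is now used
exactly $m$ times on $G$, a contradiction.
\end{proof}

The general case follows from Lemma~\ref{lem:more}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that~\eqref{eq:cond} is necessary. Let $G$ be an outerplanar graph
with $n$ vertices that satisfies it. As long as $\alpha_v>\fl{n/4}$ for every
vertex $v$ and the graph is not maximal outerplanar, add an edge that keeps it
outerplanar. Since $k\ge4$, this preserves~\eqref{eq:cond}. Let $G'$ be the final
graph.

Suppose first that $\alpha_v(G')\le\fl{n/4}$ for some vertex $v$. By
Lemma~\ref{lem:complete} and Proposition~\ref{prop:tight}, a chordal spanning
supergraph of $G'$ has a $4$-coloring with $\abs{V_1}=\alpha_v(G')\ge\fl{n/k}$ in
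which the other classes $V_2,V_3,V_4$ differ in size by at most one. These three
classes have at least $n-\fl{n/4}$ vertices in total. Listing them by increasing
size, we thus have $\abs{V_i}\ge\fl{(n+i-1)/4}\ge\fl{(n+i-1)/k}$ for
$i\in\{2,3,4\}$. Lemma~\ref{lem:more} gives an equitable $k$-coloring of this
supergraph, and hence of~$G$.

Otherwise, $G'$ is maximal outerplanar, hence chordal, and
$\alpha_v(G')\ge\ce{n/4}$ for every vertex~$v$. Add to $G'$ a disjoint clique
with $4\ce{n/4}-n\le3$ vertices. The resulting graph is eligible, so it has an
equitable $4$-coloring by Proposition~\ref{prop:four}. The added vertices have
distinct colors, so the restriction to $G'$ is equitable too.
Lemma~\ref{lem:more} again gives an equitable $k$-coloring of~$G$.
\end{proof}

\end{document}
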